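\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathcal K}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Uncertainty Relations and Uniform Sparse Recovery in Weeded Dictionaries: Deleting a Few Columns Breaks the Square-Root Bottleneck}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A dictionary of coherence $d$ permits recovery of every vector with on the order of $1/d$ nonzero entries, and in general no more. We show that this square-root bottleneck disappears, for every dictionary, when a small random fraction of the columns is deleted once and for all. If each of the $N$ columns is deleted with probability $\eps$, then with high probability basis pursuit stably recovers \emph{all} vectors on the remaining columns that have at most $c\,\eps d^{-2}/\log^2(e+Nd^2/\eps^2)$ nonzero entries. Only the coherence of the dictionary is used, and the positions and values of the nonzero entries are arbitrary. For random deletion, this threshold is sharp up to the constant $c$. For any two mutually unbiased bases of $\C^M$, and for the Paley frame, deleting one percent of the columns raises the guaranteed sparsity from order $\sqrt M$ to order $M$. In these cases we also prove that every set of $cM$ remaining columns is well conditioned, with no logarithmic loss.
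\end{abstract}

\section{Introduction and Outline}

The uncertainty relations of Donoho and Stark~\cite{DS} and of Elad and Bruckstein~\cite{EB} bound from below the \emph{product} of the numbers of elements needed to represent a signal in two orthonormal bases (ONBs). Kuppinger, Durisi, and B\"olcskei~\cite{KDB} proved such a relation for two general signal sets. Recovery of a sparse representation, however, is governed by the \emph{sum} of the two numbers, and passing from the product to the sum costs a square root. The loss is real. It is usually avoided by assuming that the signal is random, and~\cite{KDB} asks how much of this randomness is needed to ``weed out'' the harmful sparsity patterns of a general dictionary.

This paper shows that the signal need not be random at all, because the weeding can be done in the dictionary. Deleting a small random fraction of the columns destroys all harmful patterns simultaneously. On the remaining columns, a lower bound of nearly the size known for the product holds for the sum.

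\subsection{Sparse Recovery and Weeding}

A dictionary is a matrix $D\in\C^{M\times N}$ with unit-norm columns. Its coherence is the largest modulus of an inner product of two distinct columns. Throughout, $d>0$ is an upper bound on the coherence. Given $y=Dx$, we consider
\[
(\mathrm{P0})\ \ \min\|z\|_0\ \text{ subject to } Dz=y,
\qquad
(\mathrm{BP})\ \ \min\|z\|_1\ \text{ subject to } Dz=y.
\]
For data with $\|y-Dx\|_2\le\eta$, the constraint in basis pursuit (BP) is replaced by $\|Dz-y\|_2\le\eta$. We call a sparsity threshold \emph{uniform} if it guarantees recovery for all positions and values of the nonzero entries. Such thresholds are called deterministic in~\cite{KDB}.

To \emph{weed} a dictionary is to keep each column independently with probability $p\in(0,1)$. We write $\K$ for the set of kept indices and $\W$ for the set of deleted ones, and we put
\[
\eps=1-p,\qquad \lambda=\log(1/p)\ge\eps .
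\]
The weeded dictionary $D_\K$ is drawn once. The signal may then be chosen by an adversary who knows $\K$. If $D$ is a measurement matrix, weeding leaves the number of measurements unchanged and shortens the signal from $N$ to about $pN$ entries.

\subsection{Contributions}

Our main result (Theorem~\ref{thm:main} and Corollary~\ref{cor:bp}) is the uniform threshold
\begin{equation}\label{eq:threshold}
k\le \frac{c\,\lambda}{d^2L^2},\qquad L=\log\Bigl(e+\frac{Nd^2}{\eps^2}\Bigr),
\end{equation}
for the weeded version of an arbitrary dictionary. No tightness, spectral norm bound, or algebraic structure is assumed. Theorem~\ref{thm:sharp} shows that~\eqref{eq:threshold} has the right order, including the squared logarithm. For $d=O(1/\sqrt M)$ and a suitable $p$, the threshold has the largest order that any matrix of the same size can attain with BP.

We then turn to stability in the Euclidean norm. Theorem~\ref{thm:l2} treats all dictionaries, at the price of further logarithmic factors, and allows one of two sub-dictionaries to be left intact. Theorem~\ref{thm:cond} treats dictionaries of bounded norm and coherence $O(1/\sqrt N)$. After weeding, \emph{all} their sub-dictionaries of up to linear size are well conditioned. For tight frames of redundancy two, the restricted isometry constant is at most $\sqrt p$ plus an arbitrarily small error, and $\sqrt p$ is optimal.

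The set $\K$ is random, and we know of no efficient way to certify it. Our results therefore do not solve the problem of constructing such matrices explicitly.

\subsection{Notation}

We write $[N]=\{1,\dots,N\}$, $e_i$ for the standard unit vectors, $\mathrm i=\sqrt{-1}$, and $u^+=\max\{u,0\}$. The spectral norm of $D$ is $\|D\|$ and its conjugate transpose is $D^{\mathsf H}$. The matrix
\[
H=D^{\mathsf H}D-I
\]
has zero diagonal and entries of modulus at most $d$. For a vector $z$, we let $z_S$ be its restriction to $S$ and $z_t^*$ the $t$th largest modulus of its entries, with $z_t^*=0$ if $t$ exceeds the length of $z$. We set $\sigma_k(z)=\sum_{t>k}z_t^*$ and
\[
L_t=\log\bigl(e+N/(\eps t)\bigr).
\]
Logarithms are natural. Unless stated otherwise, $c$ and $C$ are positive absolute constants that may change between occurrences.

\section{Uniform Sparsity Thresholds}

\subsection{Review of Earlier Work}

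Let $D=[A\ B]$, where $A$ and $B$ have coherence $a$ and $b$. If a signal is represented by $n_a$ columns of $A$ and also by $n_b$ columns of $B$, then~\cite{KDB}
\begin{equation}\label{eq:product}
n_an_b\ge d^{-2}\,[1-a(n_a-1)]^+\,[1-b(n_b-1)]^+ .
\end{equation}
This improves the general threshold $(1+1/d)/2$ of~\cite{DE,GN} by at most a factor of two. For $N\ge2M$, the Welch bound confines these thresholds to $O(\sqrt M)$. Spikes and sines~\cite{DS} and Steiner equiangular tight frames~\cite{FMT} show that $O(\sqrt M)$ columns can indeed be linearly dependent.

Thresholds of order $d^{-2}/\log N$ are known for random supports and random phases, under additional conditions on spectral norms~\cite{CR,Tropp}. In~\cite{KDB} the support may be arbitrary in a sub-dictionary of very small coherence and must be random in the rest. For unitary matrices with bounded entries and randomly selected rows, all vectors on a random support of size $cM$ were recently shown to be recoverable~\cite{Chen}.

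Uniform thresholds beyond $\sqrt M$ are known for particular classes of matrices. These include random rows of bounded orthonormal systems~\cite{CT,RV,Bourgain,HR,BIK} and independent columns whose one-dimensional marginals have light tails~\cite{ALPT}. They also include specially designed restricted isometries, of order $M^{1/2+c}$ in~\cite{BDFKK} and $M^{2/3-o(1)}$ in~\cite{KM}. We are not aware of an earlier result of this kind that starts from coherence alone. A related phenomenon occurs in coding theory, where random puncturing of a code of large distance gives list decoding beyond the Johnson bound~\cite{RW}. Puncturing corresponds to deleting rows, whereas we delete columns.

\subsection{Thresholds for Weeded Dictionaries}

The idea is as follows. A vector in the kernel of $D$ satisfies $v=-Hv$. Suppose it has $k$ nonzero entries of equal size. Since $H$ has small entries, $Hv$ can be estimated from a sample of about $k^2d^2$ entries of $v$, up to logarithmic factors. Thus $v$ is nearly determined by a small sample of itself, and there are only about $\exp(k^2d^2)$ essentially different supports. Each survives weeding with probability $e^{-\lambda k}$. We therefore expect that none survives when $k\ll\lambda/d^2$.

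The following lemma makes the counting precise. It says that large entries of $Hu$ cannot avoid the deleted indices. The proof uses Maurey's empirical method~\cite{Carl}, in the way it is used for subsampled orthonormal systems in~\cite{RV,Bourgain,HR}.

\begin{lem}\label{lem:key}
Let $H$ be any complex matrix with $N$ columns, at most $N$ rows, and entries of modulus at most $d$. Put each row index into $\W$ independently with probability $\eps$, and fix an integer $j_0\ge1$. With probability at least $1-2e^{-\lambda j_0/16}$, all $u\in\C^N$ and all integers $t\ge2j_0$ satisfy
\begin{equation}\label{eq:key}
(Hu)^*_t\le\bigl((Hu)_\W\bigr)^*_{\lceil\eps t/64\rceil}+\frac{1200\,d\,L_t}{\sqrt{\lambda t}}\,\|u\|_1 .
\end{equation}
\end{lem}
\begin{IEEEproof}
See Appendix~\ref{app:key}.
\end{IEEEproof}

For a kernel vector supported on $\K$, the first term on the right of~\eqref{eq:key} vanishes. Vectors that are merely close to the kernel need a further argument, because $\|D\|$ may be large. The outcome is the following uncertainty relation.

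\begin{thm}\label{thm:main}
Let $D$ be any dictionary with $N$ columns and coherence at most $d\le1/16$. Let $k$ be a positive integer satisfying~\eqref{eq:threshold}. With probability at least $1-2e^{-\lambda/(512d)}$, every $v$ supported on $\K$ and every $S\subseteq[N]$ with $|S|\le k$ satisfy
\begin{equation}\label{eq:nsp}
\|v_S\|_1\le\tfrac14\|v\|_1+C\sqrt{k/\eps}\,\|Dv\|_2 .
\end{equation}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:main}.
\end{IEEEproof}

In particular, a nonzero kernel vector of $D_\K$ has at least $4k$ nonzero entries. For representations that use only kept columns,~\eqref{eq:product} can thus be supplemented by
\[
n_a+n_b\ge4\bigl\lfloor c\lambda d^{-2}/L^2\bigr\rfloor ,
\]
whatever the values of $a,b\le d$.

\begin{cor}\label{cor:bp}
On the event in Theorem~\ref{thm:main}, the following holds for all $x\in\C^{\K}$ and all $y$ with $\|y-D_\K x\|_2\le\eta$. Every BP solution $\hat x$ for the dictionary $D_\K$ satisfies
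\[
\|\hat x-x\|_1\le4\sigma_k(x)+C\sqrt{k/\eps}\;\eta .
\]
If $\|x\|_0\le k$ and $\eta=0$, then $x$ is the unique solution of both (P0) and BP.
\end{cor}
\begin{IEEEproof}
Let $v=\hat x-x$, and let $S$ index the $k$ largest entries of $x$. From $\|\hat x\|_1\le\|x\|_1$ we get
\begin{equation}\label{eq:cone}
\|v\|_1\le2\|v_S\|_1+2\sigma_k(x).
\end{equation}
Combine this with~\eqref{eq:nsp} and $\|D_\K v\|_2\le2\eta$. Uniqueness for (P0) holds because any $2k$ kept columns are linearly independent.
\end{IEEEproof}

We spell out the result for $d=O(1/\sqrt M)$.

\emph{Bounded redundancy.} If $N=O(M)$, recovery holds up to sparsity of order $\eps M/\log^2(e/\eps)$. This is linear in $M$ for every fixed $\eps$. The case includes spikes and sines, any fixed number of mutually unbiased bases, and all equiangular tight frames of bounded redundancy.

\emph{Large redundancy.} Let $N\ge2M$. For fixed $\eps$ the threshold has order $M/\log^2(N/M)$. This applies, for instance, to the union of $M+1$ mutually unbiased bases studied in~\cite{KDB}. Taking $p=1/2$ shows that the dictionary splits into two parts, each of which has this uniform threshold. Taking instead $p=(M/N)^\gamma$, with any fixed $\gamma\in(0,1)$, leaves a redundancy of about $(N/M)^{1-\gamma}$ and gives a threshold of order $M/\log(N/M)$. This is the order attained by Gaussian matrices, and by Theorem~\ref{thm:fpru} no matrix does better.

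\emph{Independent columns.} Suppose two independent draws from some distribution on the unit sphere have an inner product of modulus above $d\le1/16$ with probability at most $\pi$. Let $nd^2\ge e$. We can realize $n$ independent draws as the first $n$ survivors among $N=\lceil2n^2d^2\rceil$ draws weeded with $p=1/(nd^2)$, unless fewer than $n$ survive. Hence BP has the uniform threshold $cd^{-2}/\log(nd^2)$ for these $n$ columns, except with probability $N^2\pi+e^{-n/4}+2e^{-1/(512d)}$. No condition on one-dimensional marginals is needed.

\subsection{Optimality}

The first part of the next theorem shows that~\eqref{eq:threshold} cannot be improved for random weeding, even when the coherence has the smallest possible order. The second shows that no other deletion rule can improve on the linear dependence on $\eps$.

\begin{thm}\label{thm:sharp}
\begin{enumerate}
\item Let $q$ be a prime and $r$ an integer with $C\le r\le q$, and let $1/r\le\lambda\le\frac12\log r$. Put $h=\lfloor(\log r)/(2\lambda)\rfloor$. There is an $M\times N$ dictionary with $N=hrq$ and coherence at most $d=5/(h\sqrt q)\le9/\sqrt M$ that has the following property. With probability at least $1-e^{-q}$, BP for $D_\K$ fails on some vector with at most $C\lambda/(d^2L^2)$ nonzero entries.
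\item Let $M$ be a square, $F$ the unitary $M\times M$ Fourier matrix, and $D=[I\ F]$. After any $w<M$ columns are deleted, some set of at most $2w+2\sqrt M$ remaining columns is linearly dependent.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:sharp}.
\end{IEEEproof}

\section{Conditioning of All Sub-Dictionaries}

\subsection{Review of Earlier Work}

The probabilistic thresholds in~\cite{Tropp,KDB} rest on the fact that \emph{most} sub-dictionaries of size about $d^{-2}/\log N$ are well conditioned. The same statement for \emph{all} sub-dictionaries is the restricted isometry property. It fails for general incoherent dictionaries and has been conjectured for the Paley frame~\cite{BFMW}.

For two ONBs, the results in~\cite{CT,RV} imply such a statement once random columns of one basis are deleted, with a loss of logarithmic factors. Some loss is then unavoidable. Let $M$ be a power of two, fix $p$, and weed only the sines in $[I\ F]$. With high probability, some comb of $j=\Theta(\log M)$ equally spaced sines survives, and it is linearly dependent together with $M/j$ spikes. Logarithmic factors also appear in the selection of characters on whose span the $L_1$ and $L_2$ norms are comparable~\cite{Talagrand}.

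\subsection{Conditioning of Weeded Dictionaries}

Our first result holds for all pairs of signal sets, and only one of the two is weeded.

\begin{thm}\label{thm:l2}
Let $D=[A\ B]$ have $N$ columns and coherence at most $d$, where $A$ may be empty. Weed only the columns of $B$, and put $\ell=\log(e+N/\eps)$. With probability at least $1-2e^{-\ell^3}$, every $v=(v_A,v_B)$ that vanishes on $\W$ satisfies
\begin{equation}\label{eq:l2}
\|v_B\|_2\le\frac{C}{\sqrt\eps}\Bigl(\|Dv\|_2+d\,\ell^{3/2}\|v\|_1\Bigr).
\end{equation}
If $A$ has coherence $a$, then on this event BP has the uniform threshold $c\min\{1/a,\ \eps/(d^2\|B\|^2\ell^3)\}$ for the weeded dictionary.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:l2}.
\end{IEEEproof}

When $A$ is empty,~\eqref{eq:l2} shows that any $c\eps/(d^2\ell^3)$ kept columns have smallest singular value at least $c\sqrt\eps$. This needs no bound on $\|D\|$.

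When $\|D\|$ and $Nd^2$ are bounded, weeding the whole dictionary removes all logarithms.

\begin{thm}\label{thm:cond}
For $p\in(0,1)$, $R\ge1$, and $\delta>0$ there is $\kappa=\kappa(p,R,\delta)>0$ with the following property. Let $D$ have coherence at most $d$, with $\|D\|^2\le R$ and $Nd^2\le R$. With probability at least $1-3e^{-\kappa/d}$, every $v$ supported on $\K$ with $\|v\|_2=1$ and $\|v\|_1^2\le\kappa/d^2$ satisfies
\begin{align}
\bigl|\,\|Dv\|_2^2-1\bigr|&\le\sqrt p\,\|H\|+\delta,\label{eq:rip}\\
\|Dv\|_2^2&\ge\frac{\eps}{1+\|D\|^2}-\delta .\label{eq:lower}
\end{align}
In particular, these bounds hold for all unit vectors on $\K$ with at most $\kappa N/R$ nonzero entries.
\end{thm}
\begin{IEEEproof}
See Appendix~\ref{app:cond}.
\end{IEEEproof}

For two mutually unbiased bases and for the Paley frame, $\|H\|=1$. The weeded dictionary then has restricted isometry constant at most $\sqrt p+\delta$ at a linear sparsity level. To see that $\sqrt p$ is optimal, consider $[I\ F]$ and a large fixed divisor $j$ of $M$. With high probability, some comb of $j$ spikes survives entirely. Its Fourier transform is flat on $M/j$ sines, of which a fraction $p+o(1)$ survives. These columns form a sub-dictionary whose Gram matrix is at distance at least $\sqrt p-o(1)$ from the identity.

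Now take $\delta=\eps/(2+2R)$ in~\eqref{eq:lower}. There is then a constant $C'=C'(p,R)$ such that
\begin{equation}\label{eq:kashin}
\|v\|_2\le C'\bigl(\|Dv\|_2+d\|v\|_1\bigr)\quad\text{for all $v$ supported on $\K$.}
\end{equation}
Thus $\|v\|_2$ and $\|v\|_1/\sqrt N$ are equivalent up to constants on the kernel of $D_\K$, as they are on Kashin's random subspaces~\cite{Kashin}. Combining~\eqref{eq:kashin} with~\eqref{eq:cone} shows that, for $k\le(4C'd)^{-2}$, BP satisfies
\[
\|\hat x-x\|_2\le\sigma_k(x)/\sqrt k+4C'\eta
\]
for all $x\in\C^\K$. For real dictionaries and signals, Theorem~\ref{thm:zhang} shows in addition that orthogonal matching pursuit recovers every $k$-sparse vector in $O(k)$ iterations, again up to a linear sparsity level.

\section{Conclusion}

The sparsity patterns responsible for the square-root bottleneck are so few that a small random set of columns meets all of them. Once this set is deleted, coherence alone gives uniform recovery up to nearly $d^{-2}$ nonzero entries, and~\eqref{eq:threshold} is the correct order for random deletion. For dictionaries of bounded norm and coherence $O(1/\sqrt N)$, the remaining columns are well conditioned up to a linear sparsity level.

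Two questions remain open. We do not know whether a suitable set of columns can be found deterministically in polynomial time. We also do not know whether a carefully chosen constant fraction always suffices to replace $L^2$ by $L$ in~\eqref{eq:threshold}.

\appendices

\section{Proof of Lemma~\ref{lem:key}}\label{app:key}

Fix an integer $j\ge1$ and put $m=\lceil\eps j/16\rceil$. We first show that, with probability at least $1-e^{-\lambda j/16}$,
\begin{equation}\label{eq:onescale}
(Hu)^*_{2j}\le\bigl((Hu)_\W\bigr)^*_m+\frac{250\,dL_j}{\sqrt{\lambda j}}\quad\text{whenever }\|u\|_1=1 .
\end{equation}
We may assume that $H$ has at least $2j$ rows. Let $n=\lfloor\lambda j/(150L_j)\rfloor$. If $n=0$, the last term in~\eqref{eq:onescale} exceeds $d\ge\|Hu\|_\infty$ and there is nothing to prove. So assume $n\ge1$, in which case $n\ge\lambda j/(300L_j)$.

\subsection{A Finite Family of Test Sets}

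Let $\mathcal Z=\{0\}\cup\{\pm e_i,\pm\mathrm ie_i:i\in[N]\}$. Let $\mathcal N$ consist of all vectors $(\sqrt2/n)(z_1+\dots+z_n)$ with $z_l\in\mathcal Z$. Then
\[
\log|\mathcal N|\le\log\binom{4N+n}{n}\le n\log\bigl(e(1+4N/n)\bigr).
\]
The last expression increases with $n$, and $N/(\lambda j)\le e^{L_j}$. Hence
\[
\log|\mathcal N|\le\frac{\lambda j}{150L_j}\log\bigl(601\,e\,L_je^{L_j}\bigr)\le\frac{8.4\,\lambda j}{150}\le\frac{\lambda j}{16}.
\]
For $w\in\mathcal N$, let $T(w)$ index the $j$ entries of $Hw$ of largest modulus, with ties broken by a fixed rule.

A fixed set of $j$ indices contains fewer than $\eps j/8$ elements of $\W$ with probability at most $e^{-\lambda j/8}$. Indeed, for $\lambda\le2$ we have $\eps\ge0.43\lambda$, and Chernoff's bound gives $\exp(-49\eps j/128)$. For $\lambda>2$ the probability is at most $2^jp^{7j/8}$.

Since $2m-2<\eps j/8$, a union bound shows that, with probability at least $1-e^{-\lambda j/16}$,
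\begin{equation}\label{eq:hit}
|T(w)\cap\W|\ge2m-1\quad\text{for all }w\in\mathcal N .
\end{equation}

\subsection{Approximating an Arbitrary Vector}

Assume~\eqref{eq:hit}, and let $\|u\|_1=1$. The vector $u/\sqrt2$ lies in the convex hull of $\mathcal Z$. Draw $z_1,\dots,z_n\in\mathcal Z$ independently with this mean, and form the corresponding $w\in\mathcal N$. Put $\xi=7d\sqrt{L_j/n}$. Hoeffding's inequality, applied to real and imaginary parts, gives for each row $i$
\[
\mathbb P\bigl\{|(Hw-Hu)_i|>\xi\bigr\}\le4e^{-n\xi^2/(8d^2)}\le4e^{-6L_j}<\frac{\eps j}{16N}.
\]
So there is a $w\in\mathcal N$ for which at most $m-1$ rows have error above $\xi$. Call these rows exceptional.

Let $\tau=(Hu)^*_{2j}$. At least $2j-(m-1)\ge j$ entries of $Hw$ have modulus at least $\tau-\xi$. Hence all entries indexed by $T(w)$ do. By~\eqref{eq:hit}, at least $m$ indices in $T(w)\cap\W$ are not exceptional, and at each of them $|(Hu)_i|\ge\tau-2\xi$. As $2\xi\le250dL_j/\sqrt{\lambda j}$, this proves~\eqref{eq:onescale}.

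\subsection{Combining the Scales}

Apply~\eqref{eq:onescale} for $j=j_0,2j_0,4j_0,\dots$. We may assume $e^{-\lambda j_0/16}\le1/2$, since otherwise the lemma is vacuous. The failure probabilities then sum to at most $2e^{-\lambda j_0/16}$.

Given $t\ge2j_0$, choose one of these $j$ with $t/4<j\le t/2$. Then $m\ge\lceil\eps t/64\rceil$ and $L_j\le L_t+\log4\le2.4L_t$. Thus~\eqref{eq:key} follows from~\eqref{eq:onescale} and homogeneity.

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

\subsection{Correcting an Approximate Kernel Vector}

Let $v$ vanish on $\W$, and put $\eta=\|Dv\|_2$ and $\theta=\eta/\sqrt k$. Let $r\in\C^N$ minimize
\[
\|D(v+r)\|_2^2+\|r\|_2^2+2\theta\|r\|_1 ,
\]
and set $u=v+r$. The vector $r$ may use deleted columns. Comparison with $r=0$ gives
\begin{equation}\label{eq:r}
\|r\|_2\le\eta,\qquad\|u\|_1\le\|v\|_1+\tfrac12\sqrt k\,\eta .
\end{equation}
Optimality in the $i$th coordinate gives $|(D^{\mathsf H}Du+r)_i|\le\theta$. Since $D^{\mathsf H}Du+r=Hu+v+2r$, the vector $z=Hu$ satisfies
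\begin{equation}\label{eq:z}
|z_i+v_i|\le2|r_i|+\theta\quad\text{for all }i .
\end{equation}
In particular, $|z_i|\le2|r_i|+\theta$ on $\W$. On the event in Lemma~\ref{lem:key} we therefore have
\begin{equation}\label{eq:zt}
z_t^*\le
\begin{cases}
d\|u\|_1,&t<2j_0,\\[1mm]
2r^*_{\lceil\eps t/64\rceil}+\theta+1200\,dL_t\|u\|_1/\sqrt{\lambda t},&t\ge2j_0 .
\end{cases}
\end{equation}
Each value of $\lceil\eps t/64\rceil$ occurs for at most $65/\eps$ values of $t$, so
\begin{equation}\label{eq:rsum}
\sum_{t\ge1}\bigl(r^*_{\lceil\eps t/64\rceil}\bigr)^2\le65\eta^2/\eps .
\end{equation}

\subsection{Summing the Largest Entries}

Take $j_0=\lceil1/(32d)\rceil$. Then $(2j_0-1)d\le1/8$, and the event in Lemma~\ref{lem:key} has the probability claimed in the theorem. Since $L_t\le L_k+\log(k/t)$ for $t\le k$, comparison with an integral gives
\[
\sum_{t\le k}L_t/\sqrt t\le\sqrt k\,(2L_k+4)\le6\sqrt k\,L_k .
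\]
From~\eqref{eq:r}--\eqref{eq:rsum} and the Cauchy--Schwarz inequality,
\[
\|v_S\|_1\le\sum_{t\le k}z_t^*+3\sqrt k\,\eta
\le\Bigl(\tfrac18+7200\,dL_k\sqrt{k/\lambda}\Bigr)\|u\|_1+C\sqrt{k/\eps}\;\eta .
\]
Write $k=x\lambda/(d^2L^2)$ with $0<x\le c\le1$. Because $\lambda\ge\eps$, we have $L_k\le L+2\log L+\log(1/x)$. Hence
\[
dL_k\sqrt{k/\lambda}\le\sqrt x\,\bigl(3+\log(1/x)\bigr).
\]
If $c$ is small enough, the coefficient of $\|u\|_1$ above is at most $1/4$. The bound on $\|u\|_1$ in~\eqref{eq:r} now gives~\eqref{eq:nsp}.

\section{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\subsection{Random Weeding}

For an odd prime $q$, the vectors $q^{-1/2}\bigl(e^{2\pi\mathrm i(\alpha t^2+\beta t)/q}\bigr)_{t\in\mathbb Z_q}$ form $q$ mutually unbiased bases of $\C^q$, one for each $\alpha$. Let $s_1,\dots,s_{rq}$ be the elements of $r$ of these bases.

Choose a prime $q'\in[h^2q,2h^2q]$. From each of $r$ mutually unbiased bases of $\C^{q'}$, take $q$ disjoint groups of $h$ vectors. Denote the resulting groups by $\{w_{i,1},\dots,w_{i,h}\}$, $i\in[rq]$, and their averages by $\bar w_i$. The columns of $D$ are
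\[
d_{i,l}=h^{-1/2}s_i\oplus(w_{i,l}-\bar w_i)\in\C^{M},\qquad M=q+q'\le3h^2q .
\]
Columns in the same group are orthonormal. Columns in different groups have inner product of modulus at most $1/(h\sqrt q)+4/\sqrt{q'}\le d$. Moreover,
\begin{equation}\label{eq:group}
\sum_{l=1}^h d_{i,l}=\sqrt h\,s_i\oplus0 .
\end{equation}

Each group survives entirely with probability $p^h\ge r^{-1/2}$. By Chernoff's bound, at least $q\sqrt r/2$ groups do so, except with probability $e^{-q\sqrt r/8}\le e^{-q}$. Regard the corresponding vectors $s_i$ as the columns of a real matrix with $2q$ rows. Put $s=\lceil20q/\log r\rceil$. For large $r$ we have $s\le q$ and
\[
\frac{s}{\log9}\,\log\frac{q\sqrt r/2}{4s}\ge\frac{s\log r}{4\log9}>2q .
\]
By Theorem~\ref{thm:fpru}, there are real vectors $x'$ and $z'$, indexed by the surviving groups, such that
\[
\|x'\|_0\le2s,\qquad\sum_ix_i's_i=\sum_iz_i's_i,\qquad\|z'\|_1<\|x'\|_1 .
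\]
Repeat each entry $h$ times to obtain vectors $x$ and $z$ supported on $\K$. By~\eqref{eq:group}, $Dx=Dz$, so BP fails on $x$.

It remains to count. Since $h\ge(\log r)/(4\lambda)$,
\[
\|x\|_0\le\frac{Chq}{\log r}=\frac{25C}{hd^2\log r}\le\frac{100\,C\lambda}{d^2\log^2r}.
\]
Finally, $Nd^2\le25r$ and $\eps\ge1/(2r)$, so $L\le4\log r$ for large $r$.

\subsection{Arbitrary Deletion}

Let $M=n^2$. For $\alpha,\beta\in\{0,\dots,n-1\}$, consider the signal that equals $e^{2\pi\mathrm i\beta t/M}$ for $t\equiv\alpha\pmod n$ and vanishes elsewhere. It is a combination of the spikes in the class $\alpha$ modulo $n$. It is also a combination of the sines whose frequencies lie in the class $\beta$. These $n^2$ signals are orthogonal.

Put $s=\lfloor w/n\rfloor+1\le n$. In each of the two bases, select the $s$ classes with the fewest deleted columns. The $2sn$ selected columns support a space of kernel vectors of dimension at least $s^2$. At most $sw/n<s^2$ of these columns are deleted, so some nonzero vector in this space vanishes on all deleted columns. It has at most $2sn\le2w+2n$ nonzero entries.

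\section{Proof of Theorem~\ref{thm:l2}}\label{app:l2}

Put $K=\eps/(d^2\ell^3)$. If $K<1$, then~\eqref{eq:l2} follows from $\|v\|_2\le\|v\|_1$. Otherwise let $k=\lfloor K\rfloor$.

Apply Lemma~\ref{lem:key} to the rows of $H$ that belong to $B$, with $j_0=\lceil16\ell^3/\eps\rceil$. The failure probability is at most $2e^{-\ell^3}$. Define $\eta,\theta,r,u$ as in Appendix~\ref{app:main}, and let $z=(Hu)_B$. Then~\eqref{eq:r}--\eqref{eq:rsum} hold, with~\eqref{eq:z} restricted to the indices of $B$. Using $L_t\le\ell$ and $\sum_{t\le N}1/t\le2\ell$, we obtain
\[
\sum_{t\le k}(z^*_t)^2\le C\bigl(\eta^2/\eps+\|u\|_1^2/K\bigr)\le C\bigl(\eta^2/\eps+\|v\|_1^2/K\bigr).
\]
By~\eqref{eq:z}, the same bound holds for the $k$ largest entries of $v_B$. The other entries of $v_B$ have modulus at most $\|v\|_1/k$, so their squares sum to at most $\|v\|_1^2/k$. This proves~\eqref{eq:l2}.

Now suppose $Dv=0$. Then
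\[
\|v_A\|_2^2\le\|Av_A\|_2^2+a\|v_A\|_1^2\le\|B\|^2\|v_B\|_2^2+a\|v\|_1^2 .
\]
Since $\|B\|\ge1$, it follows that $\|v\|_2^2\le(a+C\|B\|^2/K)\|v\|_1^2$. Thus $\|v_S\|_1\le\|v\|_1/4$ whenever $|S|$ is below the stated threshold, and~\eqref{eq:cone} yields recovery.

\section{Proof of Theorem~\ref{thm:cond}}\label{app:cond}

Summing Lemma~\ref{lem:key} over all scales loses logarithmic factors, so we treat the scales jointly. We regard a hypothetical bad vector as a random variable that depends on $\K$. We then split it into a part that can be predicted from a few samples, a martingale, and a remainder on which the quadratic form of $H$ nearly vanishes. Conditioning on samples in order to remove correlations is a known device~\cite{RT,BH}.

Let $\mathcal E$ be an event determined by $\K$, with $\mathbb P(\mathcal E)\ge e^{-\kappa/d}$. For every outcome in $\mathcal E$, let a vector $v=v(\K)$ supported on $\K$ be given, with
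\[
\|v\|_2=1,\qquad\|v\|_1\le\sqrt k,\qquad\text{where }k:=\kappa/d^2 .
\]
In this appendix, expectations and mutual informations refer to the law conditioned on $\mathcal E$, extended by auxiliary randomness. For random vectors we write
\[
[x,y]=\E\re(x^{\mathsf H}y),\qquad\tn x^2=[x,x].
\]
Let $Q\ge e$ be a parameter and $\beta=1/\log Q$. We write $X\approx Y$ if $|X-Y|\le C(p,R)\sqrt\beta$. Note that $\|H\|\le R$.

\begin{lem}\label{lem:dec}
If $\kappa$ is sufficiently small in terms of $p$, $R$, and $Q$, then there are random vectors $f$ and $b$ such that
\begin{gather}
[f,b]\approx0,\qquad p^{-1}\tn f^2+\tn b^2\approx1,\label{eq:dec1}\\
[b,Hb]\approx0,\qquad[v,Hv]\approx[f+b,H(f+b)].\label{eq:dec2}
\end{gather}
\end{lem}

If $dk\le\beta$, then $|[v,Hv]|\le\beta$ and we can take $f=0$ and $b=v$. The next four subsections prove the lemma for $dk>\beta$.

\subsection{Splitting by Magnitude}

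For $\phi\in[0,1)$, call the numbers $Q^{\phi+n}$, $n\in\mathbb Z$, thresholds. Let $\tau(x)$ be the largest threshold strictly below $x>0$, and let $\tau(0)=0$. The average of $\tau(x)$ over $\phi$ is $x\int_0^1Q^{-t}\,dt\le\beta x$. We can therefore fix $\phi$ so that $\E\sum_i|v_i|\,\tau(|v_i|)\le\beta$.

Let $\tau_1$ be the smallest threshold that is at least $\sqrt{d/\beta}$. Put $\tau_{s+1}=\tau_s/Q$, stopping at the smallest threshold $\tau_T$ that is at least $k^{-1/2}$. Set $\tau_0=\infty$ and $\tau_{T+1}=0$. For $0\le s\le T$, let $v^s$ retain the entries of $v$ with modulus in $(\tau_{s+1},\tau_s]$, and let $v^{<s}=\sum_{t<s}v^t$. Then
\begin{equation}\label{eq:gap}
\E\sum_{s=0}^T\tau_{s+1}\|v^s\|_1\le\beta,\qquad\sum_{t>s}\tau_t\le2\tau_{s+1}.
\end{equation}
For $1\le s\le T$, put
\[
\nu_s=Q/\tau_s,\qquad\rho_s=\nu_s^2d^2,\qquad\Lambda_s=\log(2+4R/\rho_s).
\]
We have $\|v^0\|_1\le1/\tau_1$ and $\|v^{<s}\|_1+\|v^s\|_1\le\nu_s$. For $s<T$ the latter follows from $\|v\|_2=1$, and for $s=T$ from $\sqrt k\le\nu_T$.

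Moreover, $\nu_T\le Q\sqrt k$, so $\rho_s\le Q^2\kappa\,Q^{-2(T-s)}$. Hence, for sufficiently small $\kappa$,
\begin{equation}\label{eq:kappa}
17\sum_{s=1}^T\rho_s^{1/4}\sqrt{\Lambda_s}\le\beta,\qquad
2Q^2\Bigl(\frac\kappa\beta+\sum_{s=1}^T\sqrt{\rho_s}\,\Lambda_s\Bigr)\le\beta .
\end{equation}

\subsection{Removing Correlations by Sampling}

Fix $s\ge1$, and write $w^0=v^{<s}$ and $w^1=v^s$. A \emph{sample of level $s$} is a random symbol $X$ with the following law given $\K$. For $i\in[N]$, $\zeta\in\{\pm1,\pm\mathrm i\}$, and $\iota\in\{0,1\}$, it equals $(i,\zeta,\iota)$ with probability $[\re(\bar\zeta w^\iota_i)]^+/(2\nu_s)$. With the remaining probability it is a blank.

Define $\psi_\iota(X)=2\nu_s\zeta e_i$ if $X=(i,\zeta,\iota)$, and $\psi_\iota(X)=0$ otherwise. Then $\E[\psi_\iota(X)\mid\K]=w^\iota$.

Let $P$ be the law of $X$ given $\K$. Let $P_0$ give mass $1/2$ to the blank and mass $1/(16N)$ to every other symbol. By Jensen's inequality, the relative entropy satisfies
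\begin{equation}\label{eq:kl}
\mathrm{KL}(P\,\|\,P_0)\le\log\sum_x\frac{P(x)^2}{P_0(x)}\le\log\Bigl(2+\frac{4N}{\nu_s^2}\Bigr)\le\Lambda_s .
\end{equation}
In particular, $I(X;\K)\le\Lambda_s$.

We now build nested lists $Z_1,\dots,Z_T$ of samples, starting from the empty list $Z_0$. All samples are independent given $\K$. Let $X',X'',X_1,X_2,\dots$ be new samples of level $s$, and let $n^*=\lceil\nu_s^2\sqrt{\rho_s}\rceil$. Exchangeability, the chain rule, and data processing give
\[
\sum_{n=0}^{n^*-1}I(X';X''\mid Z_{s-1},X_1,\dots,X_n)
=I(X';X_1,\dots,X_{n^*}\mid Z_{s-1})\le I(X';\K)\le\Lambda_s .
\]
So there is a fixed $n_s\le n^*-1$ such that $Z_s=(Z_{s-1},X_1,\dots,X_{n_s})$ satisfies
\begin{equation}\label{eq:info}
I(X';X''\mid Z_s)\le\frac{\Lambda_s}{\nu_s^2\sqrt{\rho_s}},\qquad
I(Z_s;\K)\le\sum_{t=1}^s\nu_t^2\sqrt{\rho_t}\,\Lambda_t .
\end{equation}
The second bound follows from~\eqref{eq:kl} and conditional independence. Put $J_s=I(Z_s;\K)+\kappa/d$. Since $\sum_{s\ge t}\tau_s^2\le2\tau_t^2$ and $\tau_1^2\le Q^2d/\beta$, the bounds~\eqref{eq:kappa} and~\eqref{eq:info} imply
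\begin{equation}\label{eq:J}
\sum_{s=1}^T\tau_s^2J_s\le\beta .
\end{equation}

Let $f^0=0$, and let $f^s=\E[v^s\mid Z_s]$ for $s\ge1$. Put
\[
r^s=v^s-f^s,\qquad\tilde f=\sum_sf^s,\qquad r=v-\tilde f .
\]
For $s\ge1$, the vector $r^s$ has conditional mean zero given $Z_s$, and $f^0,\dots,f^s$ are functions of $Z_s$. Therefore
\[
[r,Hr]=[v^0,Hv^0]+\sum_{s=1}^T\bigl([v^s,Hr^s]+2[v^{<s},Hr^s]\bigr).
\]
The first term has modulus at most $d/\tau_1^2\le\beta$.

At level $s$, consider the function $\re\bigl(\psi_\iota(X')^{\mathsf H}H\psi_1(X'')\bigr)$, which is bounded by $4\nu_s^2d$. Given $Z_s$, take its mean under the joint law of $(X',X'')$ and subtract its mean under the product of the marginals. The average of this difference is exactly $[w^\iota,Hr^s]$. By the inequalities of Pinsker and Jensen,
\[
|[w^\iota,Hr^s]|\le4\nu_s^2d\sqrt{2I(X';X''\mid Z_s)}\le4\sqrt2\,\rho_s^{1/4}\sqrt{\Lambda_s}.
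\]
So $|[r,Hr]|\le2\beta$ by~\eqref{eq:kappa}.

Next, $[r^s,f^t]=0$ for $s\ge t$. Also $\|f^t\|_\infty\le\tau_t$ and $\E\|r^s\|_1\le2\E\|v^s\|_1$. With~\eqref{eq:gap} we arrive at
\begin{equation}\label{eq:rHr}
|[r,Hr]|\le2\beta,\qquad|[r,\tilde f]|\le\sum_{s<t}\tau_t\,\E\|r^s\|_1\le4\beta .
\end{equation}

\subsection{Assigning Each Coordinate to One Level}

Let $s(i)$ be the least $s\in\{1,\dots,T\}$ with $|f^s_i|>\tau_{s+1}$, and set $f_i=f_i^{s(i)}$. If there is no such $s$, put $s(i)=\infty$ and $f_i=0$. The sets $\mathcal C_s=\{i:s(i)=s\}$ are disjoint, and $\mathcal C_s$ is a function of $Z_s$.

For $s<s(i)$ we have $|f^s_i|\le\tau_{s+1}$. Hence
\[
\Bigl|\sum_{s<s(i)}f_i^s\Bigr|^2\le2\sum_{s<s(i)}|f_i^s|\sum_{s\le t<s(i)}|f^t_i|\le4\sum_s\tau_{s+1}|f_i^s| .
\]
If $s(i)<\infty$, then also
\[
\Bigl|\sum_{s>s(i)}f_i^s\Bigr|^2\le4\tau_{s(i)+1}^2\le4\sum_s\tau_{s+1}|f_i^s| .
\]
Since $\E\|f^s\|_1\le\E\|v^s\|_1$, it follows from~\eqref{eq:gap} that $\tn{\tilde f-f}\le4\sqrt\beta$.

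Let $Y_s=\E[\|v^s\|_2^2\mid Z_s]$ for $s\ge1$. Then $\|f\|_2^2\le\sum_sY_s$ and $\E\sum_sY_s\le1$. Furthermore,
\[
\E\Bigl(\sum_sY_s\Bigr)^2\le2\,\E\sum_sY_s\sum_{t\ge s}Y_t=2\,\E\sum_sY_s\sum_{t\ge s}\|v^t\|_2^2\le2 .
\]
Thus
\begin{equation}\label{eq:fmom}
\tn f\le1,\qquad\E\|f\|_2^4\le2,\qquad\|f\|_1\le\sum_s\nu_s\le2Q\sqrt k .
\end{equation}
Replacing $\tilde f$ by $f$ in~\eqref{eq:rHr} gives
\begin{equation}\label{eq:f}
[v-f,H(v-f)]\approx0,\qquad[v,f]\approx\tn f^2 .
\end{equation}

\subsection{The Martingale Part}

Let $\chi_i$ be the indicator of $i\in\K$. Reveal $Z_1$, and then the $\chi_i$ with $i\in\mathcal C_1$ in increasing order of $i$. Next reveal $Z_2$ and the $\chi_i$ with $i\in\mathcal C_2$, and so on. For $i\in\bigcup_s\mathcal C_s$, let $q_i$ be the conditional mean of $\chi_i$ just before it is revealed. For other $i$, put $q_i=p$. Define
\[
g_i=f_i(\chi_i-q_i)/p .
\]
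In the order in which they are revealed, the $g_i$ are martingale differences, and $f_i$ is known before $\chi_i$. As $H$ has zero diagonal,
\begin{equation}\label{eq:g0}
[f,g]=0,\qquad[g,Hg]=0 .
\end{equation}

Consider the relative entropy of the law of $\chi$ given $Z_s$ with respect to the original product law. Its average is $I(Z_s;\K)+\log(1/\mathbb P(\mathcal E))$, which is at most $J_s$. Given $Z_s$, the order of the indices in $\mathcal C_1,\dots,\mathcal C_s$ is fixed. Apply the chain rule in this order, keep the terms with $i\in\mathcal C_s$, and use Pinsker's inequality. This gives $\E\sum_{i\in\mathcal C_s}(q_i-p)^2\le J_s$. By~\eqref{eq:J},
\begin{equation}\label{eq:q}
\E\sum_i|f_i|^2(q_i-p)^2\le\beta .
\end{equation}
Now $\chi_i=1$ on the support of $v$, and $|q_i(1-q_i)-p\eps|\le|q_i-p|$. So~\eqref{eq:f},~\eqref{eq:q}, and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eq:g1}
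[v,g]\approx\frac\eps p[v,f]\approx\frac\eps p\tn f^2,\qquad
\tn g^2=\frac1{p^2}\,\E\sum_i|f_i|^2q_i(1-q_i)\approx\frac\eps p\tn f^2 .
\end{equation}

Each entry of $Hg$ is a sum of martingale differences of modulus at most $d|f_i|/p$. By Burkholder's inequality~\cite{Burkholder}, the fourth moment of a martingale is at most an absolute constant times the second moment of its sum of squared differences. With~\eqref{eq:fmom} this gives
\[
\E\|Hg\|_4^4\le CNd^4/p^4\le CRd^2/p^4 .
\]
For $u\in\{v,f\}$ we have $\|u\|_{4/3}^2\le\|u\|_1\|u\|_2\le2Q\sqrt k\,\|u\|_2$ and $\tn u\le1$. H\"older's inequality therefore gives
\begin{equation}\label{eq:g2}
|[u,Hg]|\le\frac Cp\bigl(Q^2\kappa R\bigr)^{1/4}\approx0 ,
\end{equation}
because $Q^2\kappa\le\beta^2$ by~\eqref{eq:kappa}.

Set $b=v-f-g$. By~\eqref{eq:f},~\eqref{eq:g0}, and~\eqref{eq:g1}, we have $[f,b]\approx0$ and $[g,b]\approx0$. Expanding $1=\tn{f+g+b}^2$ then gives~\eqref{eq:dec1}. Finally, $b=(v-f)-g$ and $f+b=v-g$, so~\eqref{eq:dec2} follows from~\eqref{eq:f},~\eqref{eq:g0}, and~\eqref{eq:g2}. This proves Lemma~\ref{lem:dec}.

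\subsection{Completing the Proof}

Let $f'=f/\sqrt p$. By~\eqref{eq:dec1}, $\tn{f'\pm b}^2\approx1$. By~\eqref{eq:dec2},
\[
[v,Hv]\approx\sqrt p\,\Bigl(\frac{1+\sqrt p}2\,[f'+b,H(f'+b)]-\frac{1-\sqrt p}2\,[f'-b,H(f'-b)]\Bigr).
\]
Since $\E\|Dv\|_2^2=1+[v,Hv]$, we obtain
\begin{equation}\label{eq:avg1}
\bigl|\E\|Dv\|_2^2-1\bigr|\le\sqrt p\,\|H\|+C(p,R)\sqrt\beta .
\end{equation}

For the lower bound, put $x=\tn{D(f+b)}$ and $y=\sqrt{\eps/p}\,\tn f$. Then~\eqref{eq:dec1} and~\eqref{eq:dec2} give $\E\|Dv\|_2^2\approx x^2+y^2$. They also give
\[
\tn b^2\approx\tn{Db}^2\le\bigl(x+\|D\|\sqrt{p/\eps}\;y\bigr)^2\le\bigl(1+p\|D\|^2/\eps\bigr)(x^2+y^2).
\]
Add $p^{-1}\tn f^2=y^2/\eps$, and use~\eqref{eq:dec1} together with $\eps+p\|D\|^2\le\|D\|^2$. The result is
\begin{equation}\label{eq:avg2}
\E\|Dv\|_2^2\ge\frac\eps{1+\|D\|^2}-C(p,R)\sqrt\beta .
\end{equation}

Choose $Q$ so that the error terms in~\eqref{eq:avg1} and~\eqref{eq:avg2} are less than $\delta$, and then choose $\kappa$ as in Lemma~\ref{lem:dec}. The theorem asserts three one-sided inequalities. For any one of them, let $\mathcal E$ be the event that some admissible $v$ violates it. If $\mathbb P(\mathcal E)\ge e^{-\kappa/d}$, choose a violating $v(\K)$ for each outcome in $\mathcal E$. Averaging then contradicts~\eqref{eq:avg1} or~\eqref{eq:avg2}. So each of the three events has probability less than $e^{-\kappa/d}$, which proves the theorem.

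\section{Results Quoted from Earlier Work}

\begin{thm}[{\cite{FPRU}; see also \cite[Thm.~10.11]{FR}}]\label{thm:fpru}
Let $\Phi$ be a real $m\times n$ matrix. Suppose every real $x$ with $\|x\|_0\le2s$ minimizes $\|z\|_1$ among real $z$ with $\Phi z=\Phi x$. Then $m\ge(s/\log9)\log\bigl(n/(4s)\bigr)$.
\end{thm}

\begin{thm}[{consequence of \cite[Thm.~2.1]{Zhang}}]\label{thm:zhang}
Let $\Phi$ be a real dictionary with $\|\Phi\|^2\le R$, let $\alpha>0$, and let $n\ge4k\alpha^{-1}\log(20R/\alpha)$ be an integer. Suppose $\|\Phi v\|_2^2\ge\alpha\|v\|_2^2$ whenever $\|v\|_0\le k+n$. Then $n$ iterations of orthogonal matching pursuit recover every real $x$ with $\|x\|_0\le k$ from $\Phi x$.
\end{thm}

\end{document}
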